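\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{prop}[teo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\newtheorem{oss}[teo]{Remark}

\newcommand{\F}{\mathcal F}
\newcommand{\X}{\mathcal X}
\newcommand{\OO}{\mathcal O}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\tr}{tr}

\title[The Kodaira dimension of foliations in families]{The Kodaira dimension of a foliation is not a deformation invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a smooth projective family of threefolds, with rank one foliations with canonical singularities, in which the Kodaira dimension of the foliation jumps. We also construct a family of foliated threefolds of general type in which every plurigenus jumps. In higher dimension, we show that the Kodaira dimension can jump for regular foliations, and that every jump allowed by semicontinuity occurs for canonical foliations.
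\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the behaviour of the Kodaira dimension and the plurigenera of foliations in families of varieties of dimension at least three.

By a theorem of Siu \cite{siu98,siu02}, the plurigenera, and hence the Kodaira dimension, are constant in a smooth family of projective manifolds. A foliation $\F$ with canonical singularities on a projective manifold $X$ has its own plurigenera $P_m(\F)=h^0(X,mK_\F)$ and Kodaira dimension $\kappa(\F)=\kappa(X,K_\F)$. These are the first invariants in the birational classification of foliations, and for any theory of moduli one needs to know whether they are preserved by deformations.

On surfaces the answer is essentially positive. Brunella \cite{brunella01} proved that $\kappa(\F_t)$ is constant in a family of foliations with reduced singularities. Cascini and Floris \cite{CF18} proved that $P_m(\F_t)$ is constant for $m\gg0$, although it may jump for small $m$. Their theorem was extended to foliated surface pairs by Liu \cite{liu17} and Chen \cite{chen21}. These results rest on the structure theory of foliated surfaces \cite{mcq08}. To our knowledge, the question has remained open in higher dimension.

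\medskip

We answer it in the negative, already in dimension three. Families of foliations are defined in Definition \ref{d_family}.

\begin{teo}\label{t_main}
Each of the following occurs for some family $(X_t,\F_t)_{t\in\Delta}$ of rank one foliations with canonical singularities. Here $t$ is any non-zero point of $\Delta$ and $m$ is any positive integer.
\begin{enumerate}
\item The fibres are threefolds, $P_m(\F_t)=1$ and $P_m(\F_0)=m+1$. In particular, $\kappa(\F_t)=0$ and $\kappa(\F_0)=1$.
\item The fibres are threefolds, all the foliations have nef and big canonical divisor, and $P_m(\F_0)=P_m(\F_t)+m$.
\item The fibres have dimension five, all the foliations are regular, $\kappa(\F_t)=1$ and $\kappa(\F_0)=3$.
\item $\kappa(\F_t)=a$ and $\kappa(\F_0)=b$, where $a<b$ are any prescribed elements of $\{-\infty,0,1,2,\dots\}$.
\end{enumerate}
\end{teo}

By (1), Brunella's theorem does not extend to threefolds. By (2), the theorem of Cascini and Floris does not extend to threefolds even for foliations of general type. Part (3) shows that invariance cannot be restored by a stronger assumption on the singularities. Finally, upper semicontinuity of $h^0$ gives $\kappa(\F_t)\le\kappa(\F_0)$ for very general $t$, and (4) says that there is no other constraint if the dimension is not fixed. In particular, the existence of a non-zero pluricanonical section is not preserved by deformations.

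Taking products, we obtain:

\begin{cor}\label{c_main}
Let $n\ge3$ and $1\le r\le n-2$. Then there is a family of foliations of rank $r$ with canonical singularities, on projective manifolds of dimension $n$, whose Kodaira dimension is not constant.
\end{cor}

We do not decide the case of corank one in dimension $n\geq 3$.

\medskip

The family in (1) is defined by the vector field
$$t\,\partial_z+\partial_p+pu\,\partial_u$$
on a $\PP^1\times\PP^1$-bundle over an elliptic curve. Here $u$ is the fibre coordinate of an ample line bundle, and $p$ parametrises the $t$-connections on this line bundle, in the sense of Deligne and Simpson \cite{simpson97}. For $t\ne0$ the affine bundle with coordinate $p$ is Serre's surface without non-constant regular functions \cite[Chapt.~VI, Ex.~3.2]{hartshorne70}, whereas for $t=0$ it is a product. The canonical divisor of the foliation is $\{p=\infty\}$. The term $\partial_p$ prevents the vector field from vanishing along a divisor when $t=0$.

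For (2) we perturb this vector field so that the canonical divisor becomes big, while keeping an invariant surface on which it is unchanged. A perturbation of this kind, over a Hilbert modular surface, was used by Cascini, Mascharak and Spicer \cite{CMS26} to construct a foliation without a canonical model.

\section{Preliminary results}\label{s_prelim}

All varieties are defined over $\CC$. We denote by $\Delta$ a disc centred at $0\in\CC$, which we shrink when necessary. We often omit pull-backs from the notation.

A \textit{foliation} $\F$ on a complex manifold $X$ is a saturated subsheaf $T_\F\subseteq T_X$ which is stable under the Lie bracket. Its \textit{canonical divisor} is defined by $\OO_X(-K_\F)\simeq\det T_\F$. We write $\Sing\F$ for the set where $T_\F$ is not a subbundle, and we call $\F$ \textit{regular} if this set is empty. If $\mu\colon X'\to X$ is a birational morphism of smooth projective varieties and $\F'$ is the induced foliation, then
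$$K_{\F'}=\mu^*K_\F+\sum a(G,\F)\,G,$$
where $G$ runs over the exceptional prime divisors. The foliation $\F$ has \textit{canonical singularities} if $a(G,\F)\ge0$ for all $\mu$ and $G$. Regular foliations on smooth varieties are canonical \cite[Lemma 5.9]{druel21}.

\begin{defi}\label{d_family}
A \textit{family of foliations} $(X_t,\F_t)_{t\in\Delta}$ consists of a smooth projective morphism $\X\to\Delta$ with connected fibres $X_t$, and of a foliation $\F$ on $\X$, such that
\begin{enumerate}
\item $T_\F$ is locally free and is contained in $T_{\X/\Delta}$; and
\item $\Sing\F\cap X_t$ has codimension at least two in $X_t$ for all $t\in\Delta$.
\end{enumerate}
We denote by $\F_t$ the foliation defined by $T_\F|_{X_t}\to T_{X_t}$. The family has \textit{canonical singularities} if every $\F_t$ does.
\end{defi}

This is the higher dimensional form of \cite[D\'ef.~1]{brunella01}. Condition (2) implies that $T_\F|_{X_t}$ is saturated in $T_{X_t}$, so that
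$$K_{\F_t}=K_\F|_{X_t}\qquad\text{and}\qquad\Sing\F_t=\Sing\F\cap X_t .$$

\subsection{Canonical singularities}
Let $\F$ be a rank one foliation and let $v$ be a local generator of $T_\F$ at $x\in\Sing\F$. The \textit{linear part} of $\F$ at $x$ is the endomorphism of $\mathfrak m_x/\mathfrak m_x^2$ induced by $v$. It is well defined up to a non-zero scalar. We count its eigenvalues with multiplicity. The next lemma is a form of a criterion of McQuillan and Panazzolo \cite[\S I.ii and \S III.i]{MP13}. We prove the version that we need.

\begin{lem}\label{l_can}
Let $\F$ be a rank one foliation on a smooth projective variety $X$, and let $Z\subseteq X$ be the centre of a divisor $G$ with $a(G,\F)<0$. Then $Z\subseteq\Sing\F$, and at a general point of $Z$ one of the following holds:
\begin{enumerate}
\item the linear part is nilpotent; or
\item the linear part restricts to an automorphism of the conormal space of $Z$, it has exactly $\codim Z\geq 2$ non-zero eigenvalues, and their ratios are positive rational numbers.
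\end{enumerate}
\end{lem}

\begin{proof}
Let $\mu\colon X'\to X$ extract $G$, let $y\in G$ be a general point and let $x=\mu(y)$. Let $g$ be a local equation of $G$ at $y$ and let $v$ generate $T_\F$ at $x$. Since $a(G,\F)<0$, the lift of $v$ has the form $gv'$, with $v'$ holomorphic at $y$. We denote this lift by $v$ as well. We work in the completed local rings, with maximal ideals $\mathfrak m$ at $x$ and $\mathfrak n$ at $y$, and we let $I\subseteq\mathfrak m$ be the ideal of $Z$.

For any function $f$ at $x$, the pull-back of $v(f)$ is divisible by $g$, so $v(f)\in I$. Thus $Z\subseteq\Sing\F$, and the linear part takes values in the conormal space $(I+\mathfrak m^2)/\mathfrak m^2$. Let $\lambda=v'(g)(y)$. It is enough to show that the eigenvalues on the conormal space are positive integer multiples of $\lambda$.

The action of $v$ on $\mathfrak n/\mathfrak n^2$ has image in $\CC g$, and its eigenvalues are $\lambda,0,\dots,0$. Since
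$$v(gh)=g\bigl(v'(g)h+v(h)\bigr),$$
the ideals $g\mathfrak n^k$ are stable under $v$, and the eigenvalues on $g\mathfrak n^k/g\mathfrak n^{k+1}$ belong to $\{\lambda,2\lambda,\dots,(k+1)\lambda\}$.

The map $\mu^*$ is injective on completed local rings. Indeed, the Jacobian determinant of $\mu$ is not identically zero, so by the chain rule the kernel of $\mu^*$ is a proper ideal stable under all partial derivatives. Hence the $v$-stable ideals
$$I_k=\{f\in I\mid \mu^*f\in g\mathfrak n^k\}$$
decrease and have zero intersection. By Chevalley's lemma \cite[Chapt.~VIII, Thm.~13]{ZS60}, such a sequence in a complete Noetherian local ring is eventually contained in any given power of the maximal ideal. Choose $k$ with $I_k\subseteq\mathfrak m^2$. Then the conormal space is a quotient of $I/I_k$, which embeds in $(g)/g\mathfrak n^k$. Both maps commute with $v$, and the lemma follows.
\end{proof}

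\begin{cor}\label{c_can}
Let $\F$ be a rank one foliation on a smooth projective variety, with non-nilpotent linear part at every singular point. Assume that $\Sing\F$ is contained in a smooth hypersurface $H$ and that, at every singular point, the linear part vanishes on the conormal line of $H$. Then $\F$ is canonical.
\end{cor}

\begin{proof}
If $Z\subseteq\Sing\F$, then the conormal space of $Z$ contains that of $H$. So neither alternative of Lemma \ref{l_can} can hold.
\end{proof}

\begin{lem}\label{l_product}
Let $\F$ be a canonical foliation on $X$ and let $\mathcal H$ be a regular foliation on $T$, where $X$ and $T$ are smooth and projective. Then the foliation $\F\times\mathcal H$ on $X\times T$, with tangent sheaf $T_\F\oplus T_{\mathcal H}$, is canonical.
\end{lem}

\begin{proof}
Let $G$ be a divisor over $X\times T$. The restriction of its valuation to $\CC(X)$ is either trivial or a multiple of a divisorial valuation. So there is a smooth model $\mu\colon X'\to X$ such that the centre of $G$ on $X'\times T$ projects onto $X'$ or onto a divisor of $X'$. If $\F'$ is the induced foliation, then $\F'\times\mathcal H$ is regular at the generic point of this centre, and hence $a(G,\F'\times\mathcal H)\ge0$. Since $K_{\F'}-\mu^*K_\F\ge0$, we get $a(G,\F\times\mathcal H)\ge0$.
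\end{proof}

\subsection{Affine bundles over abelian varieties}
Consider a bundle of affine spaces over a manifold, and let $V$ be the vector bundle of fibrewise affine functions. The affine bundle is the complement of a divisor $D$ in a projective bundle, which we call its \textit{projective completion}. The direct image of $\OO(mD)$ is $\Sym^mV$, the bundle of fibrewise polynomial functions of degree at most $m$.

Let $A=\CC^g/\Lambda$ be an abelian variety. Recall that
$$H^1(A,\OO_A)=\operatorname{Hom}(\Lambda,\CC)/\operatorname{Hom}_\CC(\CC^g,\CC).$$
Given $\eta=(\eta_1,\dots,\eta_k)\colon\Lambda\to\CC^k$, the quotient of $\CC^g\times\CC^k$ by the maps $(z,p)\mapsto(z+\ell,p+\eta(\ell))$ is an affine bundle over $A$. Its bundle of affine functions is an extension
\begin{equation}\label{e_ext}
0\to\OO_A\to V\to\OO_A^{\oplus k}\to0
\end{equation}
whose classes in $H^1(A,\OO_A)$ are, up to sign, those of $\eta_1,\dots,\eta_k$. The following is the standard computation behind Serre's example (cf.\ \cite[Ex.~1.7]{DPS94}).

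\begin{lem}\label{l_serre}
Let $V$ be an extension as in \eqref{e_ext} whose classes $e_1,\dots,e_k\in H^1(A,\OO_A)$ are linearly independent. Then $H^0(A,\Sym^mV)=H^0(A,\OO_A)$ for all $m\ge0$.
\end{lem}

\begin{proof}
For $m\ge1$, consider the exact sequence
$$0\to\Sym^{m-1}V\to\Sym^mV\to\OO_A\otimes\Sym^m\CC^k\to0 .$$
Its coboundary map, followed by the projection to $H^1(A,\OO_A)\otimes\Sym^{m-1}\CC^k$, sends a form $f$ of degree $m$ to $\sum e_i\otimes\partial f/\partial p_i$. This map is injective. Thus $H^0(\Sym^mV)=H^0(\Sym^{m-1}V)$, and we conclude by induction.
\end{proof}

\subsection{Kuga fibre varieties}\label{s_kuga}
Parts (3) and (4) of Theorem \ref{t_main} use the following classical construction \cite{kuga64}, \cite[Chapt.~9]{BL04}. Let $\mathfrak O$ be a maximal order in a totally indefinite quaternion division algebra over a totally real field of degree $d$. Then $\mathfrak O$ is a lattice in $M_2(\mathbb R)^d$. Let $\Gamma$ be a torsion free subgroup of finite index in the group of elements of $\mathfrak O$ of reduced norm one. It is an irreducible cocompact lattice in $SL_2(\mathbb R)^d$, and $Y=\mathbb H^d/\Gamma$ is a projective manifold, where $\mathbb H$ is the upper half-plane.

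The group $\mathfrak O\rtimes\Gamma$ acts on $(\mathbb H\times\CC^2)^d$ as follows. On each factor, an element of $\mathfrak O$ whose matrix has columns $\alpha,\beta\in\mathbb R^2$, and an element $\gamma\in\Gamma$ whose matrix has second row $(c,c')$, act by
\begin{equation}\label{e_kuga}
(\tau,q)\mapsto(\tau,\,q+\tau\alpha+\beta)\qquad\text{and}\qquad(\tau,q)\mapsto(\gamma\tau,\,q/j),
\end{equation}
where $j=c\tau+c'$. The quotient is a projective abelian scheme $A\to Y$. Let $\omega_i$ be the line bundle of modular forms of weight one in $\tau_i$ and of weight zero in the other variables. By \eqref{e_kuga},
$$\Lie A=\bigoplus_{i=1}^d(\omega_i^{-1})^{\oplus2}.$$

The next lemma is the well-known reason why Hilbert modular foliations have negative Kodaira dimension.

\begin{lem}\label{l_hilbert}
If $d=2$, then $H^0(Y,\omega_1^{m})=0$ for all $m\ge1$.
\end{lem}

\begin{proof}
Let $f$ be a section. The function $|f|^2(\operatorname{Im}\tau_1)^m$ descends to $Y$, so it has a maximum, say at $(\tau_1^0,\tau_2^0)$. By the maximum principle it is constant on $\{\tau_1^0\}\times\mathbb H$. This set has dense image in $Y$ because $\Gamma$ is irreducible, so the function is constant. As $\log\operatorname{Im}\tau_1$ is not pluriharmonic, the constant is zero.
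\end{proof}

\section{Proof of the main results}

We construct the four families of Theorem \ref{t_main} in turn. The first two have the same underlying family of threefolds.

\subsection{Kodaira dimension 0}\label{s_kod0}
Let $E=\CC/\Lambda$ be an elliptic curve and let $\theta=\sigma^2$, where $\sigma$ is the Weierstrass sigma function. For $\ell\in\Lambda$, set
$$e_\ell(z)=\frac{\theta(z+\ell)}{\theta(z)}\qquad\text{and}\qquad\eta(\ell)=\frac{e_\ell'(z)}{e_\ell(z)} .$$
The functions $e_\ell$ are the factors of automorphy of a line bundle $L$ of degree two. Each of them is the exponential of an affine function, so $\eta(\ell)$ is a constant, and $\eta\colon\Lambda\to\CC$ is a homomorphism. Its class in $H^1(E,\OO_E)$ is not zero. Indeed, if $\eta(\ell)=c\ell$ for all $\ell$, then $\theta'/\theta-cz$ would be an elliptic function with a single simple pole.

Let $\X$ be the quotient of $\CC\times\PP^1\times\PP^1\times\Delta$ by the action
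\begin{equation}\label{e_action}
\ell\cdot(z,p,u,t)=\bigl(z+\ell,\ p+t\eta(\ell),\ e_\ell(z)u,\ t\bigr),\qquad\ell\in\Lambda .
\end{equation}
It is the fibre product over $E\times\Delta$ of the projective completions of an affine line bundle, with coordinate $p$, and of $L$, with coordinate $u$. Thus $\X\to\Delta$ is a smooth projective family of threefolds. It contains the smooth divisors
$$D=\{p=\infty\},\qquad\Sigma=\{u=0\},\qquad\Sigma'=\{u=\infty\}.$$
We use the same letters for their restrictions to $X_t$, and we write $s=1/p$ and $w=1/u$.

Let $V_t$ be the bundle on $E$ of affine functions of $p$. It is an extension of $\OO_E$ by $\OO_E$ with class $\pm t\eta$. By Lemma \ref{l_serre},
\begin{equation}\label{e_jump}
h^0(E,\Sym^mV_t)=\begin{cases}1&\text{if }t\ne0,\\ m+1&\text{if }t=0.\end{cases}
\end{equation}

\begin{prop}\label{p_kod0}
The vector field
$$v=t\,\partial_z+\partial_p+pu\,\partial_u$$
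defines a family $(X_t,\F_t)_{t\in\Delta}$ of rank one foliations with canonical singularities. We have $K_{\F_t}\sim D$ and $P_m(\F_t)=h^0(E,\Sym^mV_t)$ for all $m\geq 1$ and $t\in\Delta$.
\end{prop}

\begin{proof}
Let $(z',p',u',t)$ denote the right hand side of \eqref{e_action}. Then
$$v(z')=t,\qquad v(p')=1,\qquad v(u')=\bigl(t\eta(\ell)+p\bigr)u'=p'u'.$$
Thus $v$ is invariant, and it descends to a meromorphic vector field on $\X$ tangent to the fibres. Since $u\partial_u=-w\partial_w$, it is holomorphic on $\X\setminus D$. It has no zeros there, because $v(p)=1$. Near $D$ we have
\begin{equation}\label{e_local}
sv=ts\,\partial_z-s^3\partial_s+u\,\partial_u .
\end{equation}
Hence $v$ is a section of $T_{\X/\Delta}(D)$ whose zero set is $D\cap(\Sigma\cup\Sigma')$. This set is the disjoint union of two copies of $E\times\Delta$, and it has codimension two in each fibre. So $v$ defines a family of foliations with $K_{\F_t}\sim D$, and the formula for $P_m(\F_t)$ follows.

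By \eqref{e_local}, the linear part of $\F_t$ at any singular point has eigenvalues $0,0,\pm1$, and it vanishes on $ds$. Corollary \ref{c_can}, with $H=D$, implies that $\F_t$ is canonical.
\end{proof}

\subsection{Foliations of general type}
We keep the notation of \S\ref{s_kod0}. We add to $v$ some terms which have poles along $\Sigma$ and vanish along $\Sigma'$.

\begin{prop}\label{p_big}
After shrinking $\Delta$, there is a family $(X_t,\mathcal G_t)_{t\in\Delta}$ of rank one foliations with canonical singularities such that $K_{\mathcal G_t}\sim D+2\Sigma$. This divisor is nef and big, and
$$P_m(\mathcal G_t)=2m(m+1)(2m+1)+h^0(E,\Sym^mV_t)$$
for all $m\ge1$ and $t\in\Delta$.
\end{prop}

\begin{proof}
The proof has four steps.

\smallskip\noindent\textbf{Step 1.}
We define the foliation. The bundle $\Sym^kV_t\otimes L^i$ is an iterated extension of $k+1$ copies of $L^i$. So, for $i\ge1$ and all $t$,
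\begin{equation}\label{e_coh}
h^1(E,\Sym^kV_t\otimes L^i)=0,\qquad h^0(E,\Sym^kV_t\otimes L^i)=2i(k+1).
\end{equation}
In particular, any sections
$$a_i\in H^0(E,\Sym^3V_0\otimes L^i)\ \ (i=1,2),\qquad b_i\in H^0(E,V_0\otimes L^i)\ \ (i=2,3)$$
extend holomorphically in $t$. We will choose these sections in Step 2, and we extend them arbitrarily. Then $a_i$ and $b_i$ are polynomials in $p$, of degree at most $3$ and $1$ respectively, which are multiplied by $e_\ell^i$ under \eqref{e_action}. Therefore the vector field
$$\tilde v=v+u^{-2}\bigl((a_2+a_1u)\,\partial_p+(b_3+b_2u)\,\partial_u\bigr)$$
is invariant. In the two charts of the $u$-line we have
\begin{align}
u^2\tilde v&=tu^2\partial_z+(a_2+a_1u+u^2)\,\partial_p+(b_3+b_2u+pu^3)\,\partial_u,\label{e_u}\\
\tilde v&=t\,\partial_z+(1+a_1w+a_2w^2)\,\partial_p-w(p+b_2w^2+b_3w^3)\,\partial_w.\label{e_w}
\end{align}
By the bounds on the degrees, both expressions become holomorphic along $D$ after multiplication by $s$. Thus $\tilde v$ is a section of $T_{\X/\Delta}(D+2\Sigma)$. Let $S\subseteq\X$ be its zero set.

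By \eqref{e_w}, the set $S\cap\Sigma'$ is contained in $C=D\cap\Sigma'$. Near $C$,
$$s\tilde v=ts\,\partial_z-(s^3+wh_1)\,\partial_s-w(1+wh_2)\,\partial_w$$
with $h_1,h_2$ holomorphic. It follows that $S$ coincides with $C$ in a neighbourhood of $\Sigma'$, and that the linear part at each point of $C$ has eigenvalues $0,0,-1$.

\smallskip\noindent\textbf{Step 2.}
We choose the coefficients at $t=0$. Let $U=X_0\setminus\Sigma'$ and let $N$ be the vector space of all quadruples $(a_1,a_2,b_2,b_3)$. For $t=0$ the field $\tilde v$ is tangent to the fibres $\PP^1\times\CC$ of $U\to E$. At a zero $x\in U$, let $J(x)$ be the linear part of its restriction to the fibre. This is a $2\times2$ matrix, defined up to conjugation and scaling.

The bundle $V_0$ is trivial and $L^i$ is globally generated for $i\ge1$. So the restrictions of $a_i$ and $b_i$ to a given fibre are arbitrary sections of $\OO_{\PP^1}(3)$ and $\OO_{\PP^1}(1)$. These sections generate the $1$-jets at every point of $\PP^1$, and the functions $1,u$ generate the $1$-jets at every point of $\CC$. By \eqref{e_u}, for every $x\in U$, the affine map from $N$ to the six dimensional space of fibrewise $1$-jets of $\tilde v$ at $x$ is surjective.

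We deduce that, outside a subset of $N$ of measure zero, the following hold:
\begin{enumerate}
\item[(i)] $\dim(S\cap U)\le1$, and $J(x)$ is not nilpotent for any $x\in S\cap U$;
\item[(ii)] for each $\rho\in\mathbb Q$, only finitely many $x\in S\cap U$ satisfy $(\tr J(x))^2=\rho\det J(x)$; and
\item[(iii)] for each $x\in S\cap U\cap(D\cup\Sigma)$, the eigenvalues of $J(x)$ are non-zero and their ratio is not real.
\end{enumerate}
Indeed, in the space of jets, vanishing at $x$ has codimension two, vanishing with nilpotent $J$ has codimension four, and vanishing with $(\tr J)^2=\rho\det J$ has codimension three. Since $\dim U=3$, a dimension count on the incidence varieties in $U\times N$ gives (i) and (ii). The vanishing jets which violate (iii) form a semialgebraic set of real codimension five, while $U\cap(D\cup\Sigma)$ has real dimension four. The corresponding incidence set has real dimension less than that of $N$, which gives (iii).

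We fix coefficients satisfying (i)--(iii). By (i) and Step 1, $\dim(S\cap X_0)\le1$. Since $S$ is proper over $\Delta$, after shrinking $\Delta$ we have $\dim(S\cap X_t)\le1$ for all $t$. Thus $\tilde v$ defines a family $(X_t,\mathcal G_t)_{t\in\Delta}$ with $K_{\mathcal G_t}\sim D+2\Sigma$.

\smallskip\noindent\textbf{Step 3.}
We show that the singularities are canonical. Assume first that $t=0$. At $x\in S\cap U$, the eigenvalues of the linear part of $\mathcal G_0$ are $0$ and the two eigenvalues of $J(x)$. By (i) and Step 1, no singular point has nilpotent linear part. So the centre $Z$ of a divisor with negative discrepancy would satisfy (2) of Lemma \ref{l_can}. It is not contained in $C$, where there is only one non-zero eigenvalue. It is not a point, because $0$ is always an eigenvalue. So $Z$ is a curve which meets $U$, and $(\tr J)^2/\det J$ is rational at uncountably many points of $Z$. This contradicts (ii).

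Assume now that $t\ne0$. The coefficient of $\partial_z$ in \eqref{e_u}, together with Step 1, shows that $\Sing\mathcal G_t$ is contained in $S'=S\cap(D\cup\Sigma)$. Consider the following property of a point of $S'$: the linear part has either exactly one non-zero eigenvalue, or two non-zero eigenvalues with non-real ratio. By Step 1, (iii) and the continuity of eigenvalues, it holds on a neighbourhood of $S'\cap X_0$ in $S'$. Since $S'$ is proper over $\Delta$, after shrinking $\Delta$ it holds on all of $S'$. This property excludes both alternatives of Lemma \ref{l_can}. Thus $\mathcal G_t$ is canonical.

\smallskip\noindent\textbf{Step 4.}
We compute the plurigenera. The sections of $m(D+2\Sigma)$ on $X_t$ are the invariant functions $\sum_{i=0}^{2m}f_i(z,p)u^{-i}$, where each $f_i$ is entire in $z$ and polynomial of degree at most $m$ in $p$. Hence
$$H^0(X_t,mK_{\mathcal G_t})=\bigoplus_{i=0}^{2m}H^0(E,\Sym^mV_t\otimes L^i),$$
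and the formula follows from \eqref{e_coh}. In particular $K_{\mathcal G_t}$ is big. Finally, by \eqref{e_action}, the normal bundle of $D$ is trivial and that of $\Sigma$ is the pull-back of $L$. So $D$ and $\Sigma$ are nef.
\end{proof}

\subsection{Regular foliations}
To remove the singularities, we replace the multiplicative group acting on $u$ by a family of abelian surfaces. The role of the $t$-connection is now played by the Gauss--Manin connection, multiplied by $t$.

\begin{prop}\label{p_regular}
There is a family $(X_t,\F_t)_{t\in\Delta}$ of regular rank one foliations with $\dim X_t=5$, such that $\kappa(\F_0)=3$ and $\kappa(\F_t)=1$ for $t\neq0$.
\end{prop}

\begin{proof}
Let $A\to Y$ be as in \S\ref{s_kuga}, with $d=1$. After replacing $\Gamma$ by a subgroup of finite index, we may assume that $Y$ has genus $g\ge3$. Write $\omega=\omega_1$, so that $\omega^2\simeq\OO_Y(K_Y)$. The bundle $\omega^3$ has degree $3g-3\ge2g$, so it is globally generated. Thus there is a pair $\varphi=(\varphi_1,\varphi_2)$ of modular forms of weight three without common zeros.

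We extend the two transformations \eqref{e_kuga} to a new variable $p\in\CC^2$ by
\begin{equation}\label{e_p}
p\mapsto p+t\alpha\qquad\text{and}\qquad p\mapsto jp-tcq
\end{equation}
respectively. For $t\ne0$ these are the transformation rules of $t\,dq/d\tau$. So they define an action of $\mathfrak O\rtimes\Gamma$, and by continuity the same is true for $t=0$. The quotient is an affine plane bundle over $A\times\Delta$. Let $\X$ be its projective completion and let $D$ be the divisor at infinity. Consider
$$v=t\,\partial_\tau+\sum_{i=1}^2\bigl(p_i\,\partial_{q_i}+\varphi_i(\tau)\,\partial_{p_i}\bigr).$$
It is invariant under $\mathfrak O$, since $v(q+\tau\alpha+\beta)=p+t\alpha$. If $(\tau',q',p')$ is the transform of $(\tau,q,p)$ by $\gamma\in\Gamma$, then
$$v(\tau')=\frac t{j^2},\qquad v(q')=\frac{jp-tcq}{j^2}=\frac{p'}{j^2},\qquad v(p')=j\varphi(\tau)=\frac{\varphi(\tau')}{j^2}.$$
Since $d\tau'=j^{-2}d\tau$, the tensor $d\tau\otimes v$ descends to $\X$.

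The field $v$ has no zeros outside $D$, because $\varphi$ has none. Near $D$, in the chart with coordinates $s=1/p_1$ and $w=p_2/p_1$, the field $sv$ is holomorphic and restricts to $\partial_{q_1}+w\partial_{q_2}$ on $D$. The other chart is symmetric. Thus $d\tau\otimes v$ is a nowhere vanishing section of $T_{\X/\Delta}(K_Y+D)$. It defines a family of regular foliations with $K_{\F_t}\sim K_Y+D$.

Let $t\ne0$. Over the fibre $A_\tau$ of $A\to Y$, the affine bundle is defined by the homomorphisms $t\alpha_1,t\alpha_2\colon\mathfrak O\to\CC$, where $\alpha=(\alpha_1,\alpha_2)$. Their classes in $H^1(A_\tau,\OO)$ are linearly independent. Indeed, a linear combination of $\alpha_1$ and $\alpha_2$, seen as an $\mathbb R$-linear function of $q=\tau\alpha+\beta$, vanishes on $\mathbb R^2$. If it is $\CC$-linear, then it is zero. By Lemma \ref{l_serre},
$$P_m(\F_t)=h^0(Y,mK_Y),$$
and so $\kappa(\F_t)=1$.

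For $t=0$, \eqref{e_p} shows that the affine bundle is the pull-back of the vector bundle $\omega^{\oplus2}$. Hence
$$P_m(\F_0)=\sum_{i=0}^m(i+1)\,h^0(Y,\omega^{2m-i}).$$
By Riemann--Roch this grows like $m^3$, and so $\kappa(\F_0)=3$.
\end{proof}

\subsection{Arbitrary jumps}
In the last construction the leaves are orbits of one-parameter subgroups of semi-abelian varieties.

\begin{prop}\label{p_any}
Let $A\to Y$ be a projective abelian scheme over a projective manifold. Let $M$ be a line bundle on $Y$ such that $M^{-1}$ is a subbundle of $\Lie A$, and let $k\ge1$. Then there is a family $(X_t,\F_t)_{t\in\Delta}$ of rank one foliations with canonical singularities such that, for all $m\ge1$ and $t\ne0$,
$$P_m(\F_t)=h^0(Y,M^m),\qquad P_m(\F_0)=\sum_{i=0}^m\binom{m-i+k-1}{k-1}h^0(Y,M^i).$$
\end{prop}

\begin{proof}
Let $\hat A\to Y$ be the dual abelian scheme and let $Z$ be its $k$-th fibre power over $Y$. On $A_Z=A\times_YZ$ we have the $k$ pull-backs of the Poincar\'e bundle. By the Barsotti--Weil formula \cite[\S18]{oort66}, the associated $\mathbb G_m^k$-torsor is a commutative group scheme $G$ over $Z$, which is an extension of $A_Z$ by $\mathbb G_m^k$. Its Lie algebra is an extension of vector bundles
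\begin{equation}\label{e_lie}
0\to\OO_Z^{\oplus k}\to\Lie G\xrightarrow{\ \psi\ }\Lie A_Z\to0 .
\end{equation}

Fix $y\in Y$. On $Z_y=\hat A_y^k$, the $i$-th class of \eqref{e_lie} is a linear map $\Lie A_y\to H^1(Z_y,\OO)$. It is the derivative of the transition functions of the $i$-th Poincar\'e bundle in the direction of $A_y$, at the origin. In other words, it is the Kodaira--Spencer isomorphism $\Lie A_y\simeq H^1(\hat A_y,\OO)$ given by biduality, followed by pull-back under the $i$-th projection, up to sign. By the K\"unneth formula, the $k$ classes associated to a non-zero vector of $\Lie A_y$ are linearly independent.

On $Z\times\Delta$, consider the subbundle
$$W=\{(\xi,n)\in\Lie G\oplus M^{-1}\mid\psi(\xi)=tn\}$$
of $\Lie G\oplus\Lie A_Z$. Its restriction $W_t$ to $Z\times\{t\}$ is the pull-back of \eqref{e_lie} by the map $t\colon M^{-1}\to\Lie A_Z$. Dually, we have an extension
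\begin{equation}\label{e_W}
0\to M\to W_t^*\to\OO_Z^{\oplus k}\to0 .
\end{equation}
Let $Q\to Z\times\Delta$ be the bundle of lines in $W$, with tautological subbundle $\OO_Q(-1)$. Let $\overline G\to A_Z$ be the $(\PP^1)^k$-bundle associated to the torsor $G$. We define
$$\X=Q\times_Z\overline G\times_ZA_Z .$$
It is smooth and projective over $\Delta$. The group scheme $G\times_ZA_Z$ acts on the last two factors, and this gives a morphism
$$v\colon\OO_Q(-1)\to T_{\X/Q}\subseteq T_{\X/\Delta}.$$

The component of $v$ along the last factor is the translation invariant field $n$. So the zeros of $v$ lie in the smooth hypersurface $H=\{n=0\}$, which is pulled back from $Q$. Over a point of $Q$ where $n=0$, we have $\xi=(\lambda_1,\dots,\lambda_k)\in\CC^k\setminus\{0\}$, and $v$ restricts to $\sum\lambda_iu_i\partial_{u_i}$, where $u_i$ are the fibre coordinates of $\overline G\to A_Z$. This field is not identically zero on the fibre of $\X\to Q$. Hence the zero set of $v$ has codimension at least two in each $X_t$, and $v$ defines a family of foliations with $\OO(K_\F)\simeq\OO_Q(1)$.

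At a singular point, choose $i$ with $\lambda_i\ne0$. Then $u_i\in\{0,\infty\}$, and $\pm\lambda_i$ is an eigenvalue of the linear part. Moreover, $H$ has local equations which are functions on $Q$, and these are annihilated by $v$. By Corollary \ref{c_can}, each $\F_t$ is canonical.

Finally, $P_m(\F_t)=h^0(Z,\Sym^mW_t^*)$. If $t\neq0$, then the restriction of \eqref{e_W} to each $Z_y$ satisfies the hypothesis of Lemma \ref{l_serre}. So every section of $\Sym^mW_t^*$ takes values in $M^m$, which gives the first formula. If $t=0$, then $W_0^*=M\oplus\OO_Z^{\oplus k}$, which gives the second.
\end{proof}

It remains to collect the results.

\begin{proof}[Proof of Theorem \ref{t_main}]
By \eqref{e_jump}, Proposition \ref{p_kod0} gives (1) and Proposition \ref{p_big} gives (2). Part (3) is Proposition \ref{p_regular}.

For (4) we apply Proposition \ref{p_any}. If $a\ge0$, we take $Y=\PP^a$, a constant abelian scheme of relative dimension $a+1$, the tautological subbundle $M^{-1}=\OO(-1)\subseteq\OO^{\oplus(a+1)}$, and $k=b-a$. For $t\ne0$ we obtain
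$$P_m(\F_t)=\binom{m+a}{a}\qquad\text{and}\qquad P_m(\F_0)=\binom{m+b}{b}.$$
If $a=-\infty$, we take $A\to Y$ as in \S\ref{s_kuga} with $d=2$, $M=\omega_1$, and $k=b+1$. By Lemma \ref{l_hilbert}, $P_m(\F_t)=0$ for $t\ne0$ and $P_m(\F_0)=\binom{m+b}{b}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c_main}]
Let $T$ be an abelian variety of dimension $n-3$ and let $\mathcal H$ be a linear foliation of rank $r-1\le n-3$ on $T$. Let $(X_t,\F_t)_{t\in\Delta}$ be the family of Proposition \ref{p_kod0}. By Lemma \ref{l_product}, $(X_t\times T,\F_t\times\mathcal H)_{t\in\Delta}$ is a family of foliations of rank $r$ with canonical singularities. Since $K_{\mathcal H}\sim0$, its plurigenera are those of $\F_t$.
\end{proof}

\subsection{Some remarks}

\begin{oss}
The two families of threefolds show which parts of the surface theory break down. On a surface, if $\kappa(\F)=0$, then the positive part of the Zariski decomposition of $K_\F$ is torsion \cite{mcq08}. In Proposition \ref{p_kod0}, for $t\ne0$, the divisor $K_{\F_t}$ is nef, of Kodaira dimension zero and of numerical dimension one.

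For surface foliations of general type, the proof in \cite{CF18} uses McQuillan's theorem that $K_\F$ is not torsion on an elliptic Gorenstein leaf. Its positive multiples then have no cohomology on such a leaf. In Proposition \ref{p_big}, the divisor $K_{\mathcal G_t}$ is trivial on the elliptic curve $C\cap X_t$, and the whole jump comes from the sections on the ruled surface $\Sigma'$ which contains this curve.
\end{oss}

\begin{oss}
Adding a small multiple of $K_{X_t}$ does not restore the invariance of the Kodaira dimension. In Proposition \ref{p_regular}, the formulas \eqref{e_kuga} and \eqref{e_p} give $K_{X_t}\sim K_Y-3D$. Thus, for rational $0\le\epsilon<1/3$,
$$K_{\F_t}+\epsilon K_{X_t}\sim_{\mathbb Q}(1+\epsilon)K_Y+(1-3\epsilon)D.$$
By the same computation as in that proof, this divisor has Kodaira dimension $1$ for $t\ne0$ and $3$ for $t=0$.
\end{oss}

\end{document}
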